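\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\EMD}{\mathsf{EMD}}
\newcommand{\Ham}{\mathsf{Ham}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eu}{\mathrm{e}}

\title{Sensitivity Lower Bounds from a Random Sparse Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an algorithm is the distance by which its output moves when one element of the input is deleted. The main theorem of Fleming and Yoshida states that nearly satisfying a satisfiable label cover instance requires polynomial sensitivity, even when the degree and the alphabet are bounded. Their argument reworks Dinur's proof of the PCP theorem. A later proof by Yoshida and Zhang gives linear bounds, but relies on locally testable codes with constant rate, distance and query complexity.

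We give a short, self-contained proof with a linear bound that uses neither PCPs nor local testability. It rests on one union bound for a random sparse matrix and one averaging argument. We also derive the lower bounds for maximum clique, minimum vertex cover and maximum cut.
\end{abstract}

\section{Introduction}

Varma and Yoshida~\cite{VY} proposed to quantify the stability of an algorithm by comparing its outputs before and after one element of the input is deleted. Outputs are compared in Hamming distance, and random outputs in earth mover's distance. The worst case over deletions is called the \emph{sensitivity}. Exact algorithms can be very sensitive: properly $2$-coloring a bipartite graph already requires sensitivity $\Omega(n)$~\cite{VY}. Lower bounds for approximation algorithms are harder to obtain, because such an algorithm is free to ignore any single constraint.

The first such bounds were given by Fleming and Yoshida~\cite{FY}. Their main theorem \cite[Theorem~5.2]{FY} says that, for some constants $\varepsilon,\delta>0$, satisfying a $1-\varepsilon$ fraction of a satisfiable label cover instance of bounded degree and alphabet size requires sensitivity $\Omega(n^\delta)$. They follow sensitivity through each step of Dinur's PCP construction~\cite{Dinur}, and then deduce polynomial bounds for clique, vertex cover and cut.

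Yoshida and Zhang~\cite{YZ} found a more direct route, which gives $\Omega(n)$ for satisfiable systems of linear equations. It is the simplest earlier proof that we know. It converts a locally testable code (LTC) into hard instances, and it is applied to the $c^3$-LTCs of~\cite{DELLM,PK}, whose existence was a long-standing open problem.

\subsection{Our Contributions}

We show that an ordinary random low-density parity-check matrix is enough. This gives an elementary proof of the main theorem of~\cite{FY}, with the optimal exponent $\delta=1$. Throughout, algorithms may be randomized and computationally unbounded.

\begin{theorem}\label{thm:lc}
Let $\varepsilon=10^{-6}$ and let $n$ be a positive multiple of $4$. Every algorithm for $\mathsf{LabelCover}_{1,1-\varepsilon}$ has sensitivity at least $n/64000$ on some satisfiable instance with $n$ vertices, maximum degree at most $10$, and alphabets of size at most $512$.
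\end{theorem}

Adding up to three isolated vertices gives $\Omega(n)$ for all $n$. The whole proof is in Sections~\ref{sec:lin} and~\ref{sec:lc}, and it invokes no outside result.

The remaining sections prove the three graph theorems \cite[Theorems~1.1--1.3]{FY}, also from scratch. The first concerns cliques.

\begin{theorem}\label{thm:clique}
There is a constant $c>0$ such that, for every fixed $0<\varepsilon<1/c$, an algorithm that finds an $n^{-\varepsilon}$-approximate maximum clique with probability at least $2/3$ has sensitivity $\Omega(n^{1-c\varepsilon})$.
\end{theorem}

The other two hold on graphs of bounded degree, which is the form used for the locality lower bounds in \cite[Section~8]{FY}.

\begin{theorem}\label{thm:vc}
For some constant $\varepsilon>0$, every $(1+\varepsilon)$-approximation algorithm for minimum vertex cover has sensitivity $\Omega(n)$, even on graphs of bounded degree.
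\end{theorem}

\begin{theorem}\label{thm:cut}
For some constant $\varepsilon>0$, every $(1-\varepsilon)$-approximation algorithm for maximum cut has sensitivity $\Omega(n)$, even on graphs of bounded degree.
\end{theorem}

Bounds of these orders were first reached in~\cite{YZ}. What is new here is the proof.

\subsection{Proof Overview}

\paragraph{The instances.}
Take a sparse matrix $H\in\F^{m\times 2m}$. For each $x\in\F^m$, consider the \emph{checks} $Hy=0$ together with the \emph{pins} $y_i=x_i$ for $i\le m$. We bound the average distance between the outputs on $x$ and on $x$ with one bit flipped. Pinning the message bits of a code and averaging over neighboring messages are ideas of Yoshida and Zhang~\cite{YZ}. They go on to use local testability to place each output near a codeword, and they analyze the decoded message by symmetrizing the algorithm. We remove both steps.

\paragraph{Clusters in place of codewords.}
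We never ask whether an output is near a codeword. We only compare outputs with each other. If two vectors each violate few checks, then so does their difference. For a random $H$, this forces the difference to have either very small or fairly large weight. The near-solutions of $Hy=0$ therefore form clusters of small diameter, at distance $\Omega(m)$ from one another. A cluster need not contain a codeword, so we give it an \emph{arbitrary} representative.

\paragraph{One pin moves the cluster.}
The representatives are chosen without reference to $x$. Yet the representative of a good output on $x$ agrees with most of the pins, because it is close to that output. So when a random pin $i$ is flipped, the $i$-th bit of the representative flips with constant probability. The output has then changed clusters, and has moved by $\Omega(m)$.

\subsection{Discussions}

\paragraph{Local testability.}
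Clustering is much easier to obtain than local testability. Indeed, random low-density parity-check codes are the standard example of codes that need linearly many queries to test~\cite{BHR}. Our matrix is not explicit, which is harmless for an information-theoretic bound.

\paragraph{Why many instances are used.}
A single pair of instances cannot give a large bound; for neighboring instances this is noted in~\cite{YZ}. Take two satisfiable instances with $M$ constraints on $O(M)$ variables. If they differ in at most $\varepsilon M$ constraints, one assignment is good enough for both. Otherwise, the distance between outputs is $O(1/\varepsilon)$ per changed constraint.

The reductions of~\cite{FY} transport a bound that comes from a single pair, so this observation appears to conflict with their accounting. Specifically, we could not confirm the value $C_I=D$ in \cite[Section~5.3]{FY}, since in the notation there an edge lies on about $tD/d$ walks. Nothing below depends on this point.

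\subsection{Related Work}

Lemma~\ref{lem:matrix} is the standard expansion estimate for codes of Gallager's type~\cite{Gallager}, combined with the unique-neighbor argument of Sipser and Spielman~\cite{SS}. It is also known that expansion makes approximate codewords cluster. Anshu and Breuckmann~\cite{AB} and Anshu, Breuckmann and Nirkhe~\cite{ABN} used clustering in place of local testability to prove quantum circuit lower bounds, and the equivalence relation in Lemma~\ref{lem:main} appears in~\cite{ABN}. Clustering is closely related to the overlap gap property, an obstruction to stable algorithms on random inputs~\cite{Gamarnik}. Our observation is that clustering alone forces linear sensitivity on the pinned instances.

Among later developments, Fleming, Hopkins and Yoshida~\cite{FHY} extend the label cover bound to small soundness. Wang and Yoshida~\cite{WY} classify Boolean constraint satisfaction problems by average sensitivity, and take their lower bound for approximation from the LTC construction of~\cite{YZ}.

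\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and set random variables in bold. For a binary vector $y$, let $|y|$ be its Hamming weight, and let $y^{\oplus i}$ be $y$ with coordinate $i$ flipped. Hamming distance is denoted by $\Ham$. Vertex sets are identified with their indicator vectors.

\paragraph{Label cover.}
An instance consists of a bipartite graph $(U\cup V,E)$, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\phi_e:\Sigma_U\to\Sigma_V$ for every edge $e$. An assignment $\sigma$ of labels to the vertices satisfies $e=(u,v)$ if $\phi_e(\sigma(u))=\sigma(v)$. On a satisfiable instance, an algorithm for $\mathsf{LabelCover}_{1,1-\varepsilon}$ must satisfy at least a $1-\varepsilon$ fraction of the edges. As in~\cite{FY}, approximation guarantees are in expectation unless a success probability is stated.

\paragraph{Sensitivity.}
The earth mover's distance $\EMD(\bm a,\bm b)$ is the minimum of $\E\Ham(\bm a,\bm b)$ over all couplings of $\bm a$ and $\bm b$. It satisfies the triangle inequality. The sensitivity of an algorithm $A$ on an instance or graph $I$ is $\max_e\EMD(A(I),A(I-e))$, where $e$ ranges over the edges of $I$. The sensitivity of $A$ is the maximum of this quantity over inputs with $n$ vertices.

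\paragraph{Random maps.}
A map is \emph{$k$-to-one} if every point of its codomain has exactly $k$ preimages.

\begin{fact}\label{fact:map}
Let $\bm f:[km]\to[m]$ be a uniformly random $k$-to-one map. For all $S\subseteq[km]$ and $T\subseteq[m]$, we have $\Pr[\bm f(S)\subseteq T]\le(|T|/m)^{|S|}$.
\end{fact}
\begin{proof}
The set $\bm f^{-1}(T)$ is a uniformly random subset of $[km]$ of size $k|T|$. It contains $S$ with probability $\binom{k|T|}{|S|}\big/\binom{km}{|S|}\le(|T|/m)^{|S|}$.
\end{proof}

\section{Lower Bounds for Linear Systems}\label{sec:lin}

In this section we construct sparse, satisfiable linear systems whose near-solutions cannot be chosen stably. From now on, $m$ is a positive integer and
\[
r:=m/8000 .
\]

\begin{lemma}\label{lem:matrix}
There is a matrix $H\in\F^{m\times 2m}$, with at most $10$ ones in each row and at most $5$ in each column, such that $|Hy|\ge|y|$ whenever $|y|\le 4r$.
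\end{lemma}
\begin{proof}
Choose two-to-one maps $\bm f_1,\dots,\bm f_5:[2m]\to[m]$ uniformly and independently, and let $N(S)=\bigcup_j\bm f_j(S)$. Let $1\le s\le 4r=m/2000$. By Fact~\ref{fact:map}, the probability that some set $S$ of size $s$ has $N(S)$ contained in a set of size $3s$ is at most
\[
\binom{2m}{s}\binom{m}{3s}\Big(\frac{3s}{m}\Big)^{5s}
\le\Big(\frac{2\eu m}{s}\Big)^{s}\Big(\frac{\eu m}{3s}\Big)^{3s}\Big(\frac{3s}{m}\Big)^{5s}
=\Big(\frac{18\eu^4s}{m}\Big)^{s}<2^{-s},
\]
since $18\eu^4<1000$. These probabilities sum to less than $1$. So we can fix maps $f_1,\dots,f_5$ such that $|N(S)|\ge3|S|$ whenever $|S|\le4r$.

Let $H_{uv}=\#\{j:f_j(v)=u\}\bmod 2$. The row and column bounds are immediate. Suppose that $y$ has support $S$ of size $s\le4r$. The $5s$ values $f_j(v)$, for $j\in[5]$ and $v\in S$, include at least $3s$ distinct rows. If $k$ rows occur exactly once among them, then $5s\ge 2|N(S)|-k\ge 6s-k$, so $k\ge s$. Each such row $u$ has $(Hy)_u=1$.
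\end{proof}

Fix such an $H$. Its rank is at most $m$, so we may order its columns so that the last $m$ of them span the column space. For $x\in\F^m$, define the following system in the unknown $y\in\F^{2m}$:
\[
L_x:\qquad Hy=0\quad\text{($m$ checks)},\qquad\qquad y_i=x_i\ \text{ for } i\in[m]\quad\text{($m$ pins)}.
\]
By the ordering of the columns, every $L_x$ is satisfiable. Each equation contains at most $10$ variables, and each variable occurs in at most $6$ equations.

\begin{lemma}\label{lem:main}
For each $x\in\F^m$, let $\bm y_x\in\F^{2m}$ be a random vector that, with probability at least $2/3$, violates at most $r$ equations of $L_x$. Then the average of $\EMD(\bm y_x,\bm y_{x^{\oplus i}})$ over $x\in\F^m$ and $i\in[m]$ is at least $r$.
\end{lemma}
\begin{proof}
Let $Y=\{y:|Hy|\le r\}$. For $y,z\in Y$, Lemma~\ref{lem:matrix} gives
\[
|y+z|\le4r\quad\Longrightarrow\quad|y+z|\le|Hy+Hz|\le2r .
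\]
Hence being at distance at most $2r$ is an equivalence relation on $Y$, and vectors in different classes are at distance more than $4r$. Choose one representative from each class, and write $\bar y$ for the representative of the class of $y$. For $i\in[m]$ and $b\in\F$, let
\[
Y_{i,b}=\{y\in Y:\bar y_i=b\}.
\]
No class meets both $Y_{i,0}$ and $Y_{i,1}$, so these two sets are at distance more than $4r$.

Let $p(x,i)=\Pr[\bm y_x\in Y_{i,x_i}]$. Under any coupling, the events $\bm y_x\in Y_{i,x_i}$ and $\bm y_{x^{\oplus i}}\in Y_{i,x_i+1}$ hold together with probability at least $p(x,i)+p(x^{\oplus i},i)-1$. Therefore
\begin{equation}\label{eq:emd}
\EMD(\bm y_x,\bm y_{x^{\oplus i}})\ge4r\,\big(p(x,i)+p(x^{\oplus i},i)-1\big).
\end{equation}

If $y$ violates at most $r$ equations of $L_x$, then $y\in Y$, and $\bar y$ violates at most $r+2r$ pins. Thus $y\in Y_{i,x_i}$ for all but at most $3r$ indices $i\in[m]$. It follows that the average of $p(x,i)$ is at least $\frac23(1-3r/m)\ge\frac58$. The term $p(x^{\oplus i},i)$ has the same average, because $(x,i)\mapsto(x^{\oplus i},i)$ is a bijection. Averaging~\eqref{eq:emd} gives the lower bound $4r(\frac58+\frac58-1)=r$.
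\end{proof}

\section{Label Cover}\label{sec:lc}

The main theorem follows by writing $L_x$ in the usual equation-versus-variable form.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Let $m=n/4$. We define an instance $I_x$ for each $x\in\F^m$. Let $U$ index the $2m$ equations, let $V$ index the $2m$ variables, and join each equation to its variables. Put $\Sigma_V=\F$ and $\Sigma_U=[512]$. An equation $u$ has between $1$ and $2^9$ satisfying assignments to its own variables. Fix a surjection from $\Sigma_U$ onto these assignments, using the same one for all $x$ when $u$ is a check. Let $\phi_{(u,v)}(a)$ be the value of $v$ in the assignment named by $a$. In particular, pin $i$ has a single edge, whose map is the constant $x_i$.

The instance $I_x$ has $n$ vertices, at most $11m$ edges, and maximum degree at most $10$. It is satisfiable because $L_x$ is.

Let $A$ be an algorithm for $\mathsf{LabelCover}_{1,1-\varepsilon}$, and let $\bm y_x$ be the restriction of $A(I_x)$ to $V$. If all edges at $u\in U$ are satisfied, then $\bm y_x$ satisfies equation $u$. So $\bm y_x$ violates at most $11\varepsilon m\le r/3$ equations in expectation. By Markov's inequality, it violates at most $r$ equations with probability at least $2/3$. Lemma~\ref{lem:main} now gives $x$ and $i$ with
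\[
\EMD\big(A(I_x),A(I_{x^{\oplus i}})\big)\ge\EMD(\bm y_x,\bm y_{x^{\oplus i}})\ge r .
\]
Deleting the edge at pin $i$ turns $I_x$ and $I_{x^{\oplus i}}$ into the same instance. By the triangle inequality, $A$ has sensitivity at least $r/2=n/64000$ on one of them.
\end{proof}

\section{Maximum Clique and Minimum Vertex Cover}\label{sec:clique}

In this section we prove Theorems~\ref{thm:clique} and~\ref{thm:vc}. Both use the graph of Feige, Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS}, built directly from $L_x$.

\subsection{The Conflict Graph}

Index the equations by $[2m]$. Let $T_1,\dots,T_M\subseteq[2m]$ be sets of size at most $t$, with each equation in at most $D$ of them. The graph $G_x$ has a vertex $(j,\alpha)$ for each $j\in[M]$ and each assignment $\alpha$ to the variables of $T_j$ that satisfies those equations of $L_x$. Two vertices are adjacent if their assignments disagree on a variable.

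For fixed $j$, these assignments form a coset of a subspace that does not depend on $x$. Their number is therefore independent of $x$, and it is at most $2^{10t}$. By listing them in lexicographic order, we regard all the graphs $G_x$ as having one vertex set. Each $T_j$ shares a variable with at most $10t\cdot6\cdot D$ of the sets, so $G_x$ has maximum degree at most
\[
\Delta:=60\,tD\,2^{10t}.
\]
An independent set has at most one vertex for each $j$, and a solution of $L_x$ gives an independent set with one vertex for each $j$. So the independence number of $G_x$ is $M$.

For any vertex set $J$, define $y(x,J)\in\F^{2m}$ by setting a variable to $1$ exactly when some vertex of $J$ assigns it $1$ in $G_x$. If $J$ is independent, then $y(x,J)$ extends the assignment of every vertex of $J$. It then satisfies all of $T_j$ for at least $|J|$ indices $j$.

\begin{lemma}\label{lem:conflict}
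Let $A$ be an algorithm that outputs a vertex set. Suppose that, for every $x$, the vector $y(x,A(G_x))$ violates at most $r$ equations of $L_x$ with probability at least $2/3$. Then $A$ has sensitivity at least $(r/(10t)-D)/\Delta^2$ on a spanning subgraph of some $G_x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:main}, there are $x$ and $x'=x^{\oplus i}$ for which $y(x,A(G_x))$ and $y(x',A(G_{x'}))$ have earth mover's distance at least $r$. Passing from $x$ to $x'$ changes the assignments only for the at most $D$ sets $T_j$ that contain pin $i$. Each set has at most $10t$ variables, so
\[
\Ham\big(y(x,J),y(x',J')\big)\le10t\,\big(\Ham(J,J')+D\big)\qquad\text{for all }J,J'.
\]
Applying this to an optimal coupling gives $\EMD(A(G_x),A(G_{x'}))\ge r/(10t)-D$.

At most $D2^{10t}$ vertices change their assignment, so $G_x$ and $G_{x'}$ differ in at most $2\Delta D2^{10t}\le\Delta^2$ edges. Delete these edges one at a time, bringing both graphs down to their intersection. The triangle inequality completes the proof.
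\end{proof}

\subsection{Lower Bound for Vertex Cover}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $m=\lfloor n/2^{11}\rfloor$ and $T_j=\{j\}$, so that $M=2m$ and $t=D=1$. Then $\Delta$ is a constant and $G_x$ has at most $n$ vertices. We run the algorithm on graphs padded to $n$ vertices by isolated ones, and discard the padding from its output.

The complement $\bm J$ of the cover found for $G_x$ is independent, and the cover exceeds the optimum by $2m-|\bm J|$. Hence $y(x,\bm J)$ violates at most $\E[2m-|\bm J|]\le\varepsilon n$ equations in expectation. This is at most $r/3$ if $\varepsilon$ is a small enough constant. Complementing outputs preserves distances, so Markov's inequality and Lemma~\ref{lem:conflict} give sensitivity $\Omega(n)$.
\end{proof}

\subsection{Lower Bound for Clique}

For a polynomial gap we choose the sets $T_j$ at random, as in the classical amplification for clique~\cite{BS,Zuckerman}.

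\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Set
\[
R=\lceil n^\varepsilon\rceil,\qquad t=\lceil16000\ln(6R)\rceil,\qquad D=tR .
\]
Then $\Delta=60t^2R\,2^{10t}=O(n^{c_0\varepsilon})$ for an absolute constant $c_0$. Let $c=4c_0$, let $\varepsilon<1/c$, and let $n$ be large. Put $m=\lfloor n/\Delta\rfloor$ and $M=2mR$.

Choose $R$-to-one maps $\bm g_1,\dots,\bm g_t:[M]\to[2m]$ uniformly and independently, and let $T_j=\{\bm g_1(j),\dots,\bm g_t(j)\}$. Each equation lies in at most $D$ sets. By Fact~\ref{fact:map}, the probability that some set of at most $2m-r$ equations contains $T_j$ for $2m$ indices $j$ is at most
\[
2^{2m}\binom{2mR}{2m}\Big(1-\frac r{2m}\Big)^{2mt}\le\big(2\eu R\,\eu^{-t/16000}\big)^{2m}\le(\eu/3)^{2m}<1 .
\]
Fix maps for which this does not happen. Then, for every $x$ and every independent set $J$ of $G_x$ with $|J|\ge2m$, the vector $y(x,J)$ violates at most $r$ equations.

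The graphs $G_x$ have at most $M2^{10t}\le n$ vertices. Given a clique algorithm $A'$, define an algorithm $A$ for graphs on their vertex set as follows. Complement the graph, pad it to $n$ vertices by isolated ones, run $A'$, and discard the padding. Inputs that differ in one edge still differ in one edge after this change, so the sensitivity of $A$ is at most that of $A'$.

On input $G_x$, with probability at least $2/3$, the call to $A'$ returns a clique of size at least $Mn^{-\varepsilon}\ge2m$. Such a clique contains no isolated vertex, so it is an independent set of $G_x$. Thus Lemma~\ref{lem:conflict} applies. Since $t,D\le\Delta$ and $r=\Omega(n/\Delta)$, the sensitivity is at least
\[
\frac{r/(10t)-D}{\Delta^2}\ge\Omega\Big(\frac n{\Delta^4}\Big)-1=\Omega(n^{1-c\varepsilon}).\qedhere
\]
\end{proof}

\section{Maximum Cut}\label{sec:cut}

Finally we prove Theorem~\ref{thm:cut}, where the output is one side $S$ of a cut. We store each variable in a pair of vertices, which avoids a reference vertex of high degree. The gadget for a check is adapted from Karp's reduction from partition to maximum cut~\cite{Karp}.

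\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Create two \emph{terminals} $a_v,b_v$ for each variable $v$. For a vertex set $S$, let $y(S)_v=|S\cap\{a_v,b_v\}|\bmod2$. Note that $\Ham(y(S),y(S'))\le\Ham(S,S')$.

For each equation of $L_x$ we add a gadget of bounded size, on the terminals of its variables and some private vertices. It has the following property: \emph{a placement of the terminals extends to a maximum cut of the gadget if and only if $y(S)$ satisfies the equation.}

\begin{itemize}
\item For a check on $q$ variables, give its $2q$ terminals weight $1$, and add $q$ private vertices of weight $2$. Join each pair of these vertices by as many parallel edges as the product of their weights. If $S$ contains weight $w$ of the gadget, it cuts $w(4q-w)$ edges, which is largest exactly at $w=2q$. This requires $S$ to contain an even number of the terminals, which means that $y(S)$ satisfies the check. Conversely, if $S$ contains $2k$ terminals, then adding $q-k$ private vertices gives $w=2q$.

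\item For pin $i$, add a private vertex $p_i$ and the edge $a_ip_i$. Join $b_i$ to $a_i$ if $x_i=1$, and to $p_i$ if $x_i=0$. Both edges can be cut if and only if $y(S)_i=x_i$.
\end{itemize}

To obtain a simple graph $F_x$, replace every edge by a path of length three. The best placement of the two inner vertices cuts three edges of the path if its ends are separated, and two otherwise. So the gadgets keep their property.

The graphs $F_x$ have bounded degree and a common vertex set of size $O(m)$. We take $m=\Theta(n)$ and pad to $n$ vertices by isolated ones. Flipping $x_i$ moves only the last edge of one path, so $F_x$ and $F_{x^{\oplus i}}$ become equal after one edge is deleted from each.

Because $L_x$ is satisfiable, some cut is maximum in all gadgets at once. Hence the number of equations violated by $y(S)$ is at most the amount by which the cut $S$ falls short of the optimum. For a $(1-\varepsilon)$-approximation algorithm $A$, the expected shortfall is $O(\varepsilon m)$, which is at most $r/3$ for a small enough constant $\varepsilon$. By Markov's inequality, Lemma~\ref{lem:main} applies to $\bm y_x=y(A(F_x))$, and it gives $x$ and $i$ with $\EMD(A(F_x),A(F_{x^{\oplus i}}))\ge r$. So $A$ has sensitivity at least $r/2=\Omega(n)$.
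\end{proof}

\end{document}
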